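# The defect of residue duality on a singular variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu^f$ be the Coleff–Herrera product of a complete intersection $f$ on a reduced complex space of pure dimension. We bound the module $\operatorname{ann}\mu^f/(f)$ from both sides. Its length along a component of $\{f=0\}$ is at least the multiplicity of the space along that component minus one, and it is annihilated by the Jacobian ideal. Both bounds are sharp. We determine its associated primes and prove the two converses to Lärkäng's duality theorem that he proposed. We also determine exactly when duality holds for the Andersson–Wulcan current of a finite free resolution on a singular space. No Cohen–Macaulay or normality assumption is made.

## 1. Introduction

Let $Z$ be a reduced complex space of pure dimension $d\ge1$. Let $z\in Z$, and let $A=\mathcal O_{Z,z}$, with maximal ideal $\mathfrak m$. A tuple $f=(f_1,\dots,f_p)$ in $\mathfrak m$, $1\le p\le d$, is a *complete intersection* if its zero set $Z_f$ has codimension $p$. Codimensions are taken in $Z$, and the empty set has infinite codimension. The Coleff–Herrera product of $f$ is the current on $Z$ given by

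$$
\langle\mu^f,\xi\rangle=\int_Z\frac{\bar\partial|f_p|^{2\lambda}\wedge\dots\wedge\bar\partial|f_1|^{2\lambda}}{f_p\cdots f_1}\wedge\xi\,\Big|_{\lambda=0},
$$

where the value at $\lambda=0$ is obtained by analytic continuation. Put

$$
I=(f_1,\dots,f_p),\qquad I^\mu=\{g\in A: g\mu^f=0\text{ near }z\}.
$$

One always has $I\subset I^\mu$ [CH, Theorem 1.7.7]. The duality theorem of Dickenstein–Sessa [DS] and Passare [P] says that $I^\mu=I$ if $Z$ is smooth.

### Previous results

Embed $(Z,z)$ in $\mathbb C^n$ and take a free resolution of $\mathcal O_Z$ over $\mathcal O_{\mathbb C^n}$. Put $Z^0=Z_{\rm sing}$. For $k\ge1$, let $Z^k$ be the set where the $(n-d+k)$-th differential drops rank. The main theorem of Lärkäng [L1] is that $I^\mu=I$ provided

$$
\operatorname{codim}(Z^k\cap Z_f)\ge k+p+1\qquad\text{for all }k\ge0. \tag{L}
$$

The germ $(Z,z)$ has *$p$-duality* if $I^\mu=I$ for every complete intersection of length $p$. By Lärkäng's theorem this holds if

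$$
\operatorname{codim}Z^k\ge k+p+1\qquad\text{for all }k\ge0. \tag{L$'$}
$$

Lärkäng proposed that (L) and (L′) are also necessary, and left both statements open. He proved the necessity of (L′) for $p=1$. Allowing passage to a nearby point, he also proved it for Cohen–Macaulay $Z$, for the least $p$ at which (L′) fails, and for all larger $p$ when that least value is $\operatorname{codim}Z_{\rm sing}$. These results construct particular tuples for which duality fails.

On manifolds, Andersson and Wulcan [AW1] extended the duality theorem to arbitrary ideals by means of free resolutions. On singular spaces, Lärkäng [L2] later constructed other currents with prescribed annihilators, using resolutions in the ambient space. He noted there that resolutions on $Z$ itself do not work in general. I know of no work that settles either converse.

### New results

Write $\ell$ for length and $e$ for Hilbert–Samuel multiplicity. Let $\operatorname{Jac}\subset A$ be the Jacobian ideal, generated by the minors of size $n-d$ of the Jacobian matrix of generators of the ideal of $Z$. Call a prime $\mathfrak p\subset A$ *singular* if $A_{\mathfrak p}$ is not regular. This is equivalent to $\mathfrak p\supset\operatorname{Jac}$, and to $V(\mathfrak p)\subset Z_{\rm sing}$.

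**Theorem 1.** *Let $f$ be any complete intersection on $(Z,z)$.*

**(a)** *For every minimal prime $\mathfrak p$ of $I$,*

$$
\ell(A_{\mathfrak p}/I^\mu_{\mathfrak p})\le e(I_{\mathfrak p})-e(A_{\mathfrak p})+1. \tag{1}
$$

*Equivalently,*

$$
\ell\big((I^\mu/I)_{\mathfrak p}\big)\ \ge\ \big[\ell(A_{\mathfrak p}/I_{\mathfrak p})-e(I_{\mathfrak p})\big]+\big[e(A_{\mathfrak p})-1\big]. \tag{2}
$$

*For every germ $(Z,z)$ and every prime $\mathfrak p$ of positive height, equality holds for some $f$.*

**(b)** *We have $\operatorname{Jac}\cdot I^\mu\subset I$. On every local complete intersection germ $(Z,z)$, the ideal $\operatorname{Jac}$ is the largest ideal with this property for all $f$.*

Both brackets in (2) are nonnegative. The first vanishes exactly when $A_{\mathfrak p}$ is Cohen–Macaulay, and the second exactly when $A_{\mathfrak p}$ is regular.

**Theorem 2.** *For every complete intersection $f$,*

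$$
\operatorname{Ass}(I^\mu/I)=\{\mathfrak p\in\operatorname{Ass}(A/I):\mathfrak p\text{ is singular}\}. \tag{3}
$$

*Moreover, the following are equivalent.*

1. *$I^\mu=I$.*
2. *No associated prime of $A/I$ is singular.*
3. *For each prime $\mathfrak q\supset I$, the ring $A_{\mathfrak q}$ is regular if $\operatorname{ht}\mathfrak q=p$, and has depth at least $p+1$ if $\operatorname{ht}\mathfrak q>p$.*
4. *Condition (L) holds.*

The implication 4 ⇒ 1 is Lärkäng's theorem, and 1 ⇒ 4 is his conjectured converse. His second conjecture follows, at the given point $z$.

**Corollary 3.** *Let $1\le p\le d$. The germ $(Z,z)$ has $p$-duality if and only if (L′) holds, if and only if $A$ satisfies Serre's conditions $(R_p)$ and $(S_{p+1})$. In particular, $p$-duality implies $q$-duality for $1\le q\le p$, and $d$-duality is equivalent to smoothness.*

Formula (3) has a counterpart beyond complete intersections.

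**Theorem 4.** *Let*

$$
0\to E_N\xrightarrow{\varphi_N}\cdots\xrightarrow{\varphi_1}E_0\to M\to0
$$

*be a finite free resolution over $A$ of a finitely generated module whose support has positive codimension. Let $R$ be its Andersson–Wulcan current on $Z$, for any Hermitian metrics, and put $\ker R=\{\phi\in E_0:R\phi=0\}$. Then $\operatorname{im}\varphi_1\subset\ker R$, and*

$$
\operatorname{Ass}(\ker R/\operatorname{im}\varphi_1)=\{\mathfrak p\in\operatorname{Ass}M:\mathfrak p\text{ is singular}\}.
$$

*Thus $\ker R=\operatorname{im}\varphi_1$ if and only if $M$ has no singular associated prime.*

The main new ingredient is Proposition 7, which bounds the rank of a residue pairing by deforming a finite map until its local degree equals the multiplicity of $Z$. The proof of Theorem 4 is independent of it.

Inequality (1) is in the spirit of the inequalities between multiplicities and colengths of ideal closures in [MQS]. For Cohen–Macaulay $Z$, the qualitative failure of duality is closely related to the nonsurjectivity of the map from top-degree Kähler forms to the dualizing module; see [KW] and [L1, §6].

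## 2. Standard facts

**Currents.** Pseudomeromorphic currents are stable under $\bar\partial$ and under multiplication by smooth forms. The current $\mu^f$ is pseudomeromorphic, has bidegree $(0,p)$, and is supported on $Z_f$. If a pseudomeromorphic current $\tau$ is supported on an analytic set $V$, then the following hold ([AW2], [AS, Proposition 2.3]).

- **(P1)** If $h$ is holomorphic and vanishes on $V$, then $\bar h\tau=0$ and $d\bar h\wedge\tau=0$.
- **(P2)** If $\tau$ has bidegree $(*,q)$ and $\operatorname{codim}V>q$, then $\tau=0$.

**Volume.** For $Z$ embedded in $\mathbb C^n$, Lelong's monotonicity theorem gives

$$
\operatorname{vol}_{2d}\big(Z\cap B(w,\varepsilon)\big)=O(\varepsilon^{2d}), \tag{4}
$$

locally uniformly in $w$. The restriction to $Z_{\rm reg}$ of an ambient $2d$-form is bounded by a constant times the size of its coefficients times the volume form.

**Multiplicities.** The local degree $\deg_w\pi$ of a finite germ $\pi:(Z,w)\to\mathbb C^d$ is the multiplicity of the ideal generated by $\pi-\pi(w)$. In particular,

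$$
\deg_w\pi\ge\operatorname{mult}_wZ:=e(\mathcal O_{Z,w}).
$$

Also, $\operatorname{mult}_wZ=1$ if and only if $w$ is a regular point.

**Generic points.** Let $\mathfrak p\subset A$ be a prime of height $p$, and let $V$ be a small representative of $V(\mathfrak p)$. A statement holds at *generic* $w\in V$ if it holds outside a nowhere dense analytic subset of $V$. We always take such $w$ to be a smooth point of $V$, and write $\mathfrak p_w\subset\mathcal O_{Z,w}$ for the ideal of $V$.

If $\mathcal F$ is coherent and $(\mathcal F_z)_{\mathfrak p}$ has finite length, then

$$
\ell\big((\mathcal F_z)_{\mathfrak p}\big)=\ell\big((\mathcal F_w)_{\mathfrak p_w}\big)\quad\text{for generic }w\in V. \tag{5}
$$

This follows by extending a prime filtration of $\mathcal F_z$ to a neighbourhood of $z$.

Suppose that $h_1,\dots,h_p\in\mathfrak p$ form a system of parameters of $A_{\mathfrak p}$. For generic $w\in V$, and any holomorphic $t=(t_1,\dots,t_{d-p})$ restricting to coordinates on $V$ near $w$, we have

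$$
\deg_w(h,t)=e(hA_{\mathfrak p}),\qquad \operatorname{mult}_wZ=e(A_{\mathfrak p}). \tag{6}
$$

Indeed, $e(hA_{\mathfrak p})$ is the Euler characteristic of the Koszul complex. By (5) it is unchanged on passing to $\mathfrak p_w$, and the associativity formula gives the first equality. For the second, choose $h$ generating a reduction of $\mathfrak pA_{\mathfrak p}$. At generic $w$, the tuple $(h,t-t(w))$ then generates a reduction of the maximal ideal.

## 3. The annihilator in terms of traces

We use the classical trace of holomorphic forms; see [B] and [KW]. Let $\Omega^d_Z$ be the sheaf of Kähler $d$-forms. Its sections are locally restrictions of ambient holomorphic forms.

Let $\pi:X\to U$ be a finite proper map from a reduced space of pure dimension $d$ onto a polydisc $U\subset\mathbb C^d_y$. Off a nowhere dense analytic subset of $U$, it is an unramified covering with, say, $m$ sheets. For a holomorphic $d$-form $\alpha$ on $X$, define there

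$$
T_\pi\alpha(y)=\sum_{\pi(\zeta)=y}\frac{\alpha}{d\pi}(\zeta),\qquad d\pi=d\pi_1\wedge\dots\wedge d\pi_d.
$$

For $U'\Subset U$, the Cauchy–Schwarz inequality gives

$$
\int_{U'}|T_\pi\alpha|^2\,|dy\wedge d\bar y|\le m\int_{\pi^{-1}U'}|\alpha\wedge\bar\alpha|<\infty. \tag{7}
$$

Hence $T_\pi\alpha$ extends holomorphically to $U$. The trace is $\mathcal O_U$-linear.

Write $T_{\pi,w}$ for the trace of the germ of $\pi$ at $w$. For every $y\in U$,

$$
T_\pi\alpha=\sum_{w\in\pi^{-1}(y)}T_{\pi,w}\alpha\quad\text{near }y,\qquad m=\sum_{w\in\pi^{-1}(y)}\deg_w\pi. \tag{8}
$$

Extend the complete intersection $f$ to a system of parameters $\pi=(f,t)$ of $A$. Write $y=(y',y'')\in\mathbb C^p\times\mathbb C^{d-p}$.

**Proposition 5.** *A germ $g\in A$ lies in $I^\mu$ if and only if $T_{\pi,z}(g\alpha)\in(y')$ for all $\alpha\in\Omega^d_{Z,z}$.*

*Proof.* Take a small finite representative $\pi:X\to U$ with $\pi^{-1}(0)=\{z\}$. For a holomorphic $d$-form $\beta$ on $X$ and a test $(0,d-p)$-form $\psi$ on $U$,

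$$
\langle\mu^f,\beta\wedge\pi^*\psi\rangle=\langle\mu^{y'},T_\pi\beta\,dy\wedge\psi\rangle. \tag{9}
$$

For the defining integrals with $\operatorname{Re}\lambda\gg0$ this is a change of variables, and (9) follows by analytic continuation.

If $g\mu^f=0$, then (9) gives $T_\pi(g\alpha)\mu^{y'}=0$. Hence $T_\pi(g\alpha)\in(y')$ by the smooth duality theorem.

Conversely, assume the trace condition. The morphism of coherent sheaves

$$
\pi_*\Omega_X^d\to\mathcal O_U/(y'),\qquad\alpha\mapsto T_\pi(g\alpha),
$$

vanishes on the stalk at $0$, so it vanishes near $0$. The stalk of $\pi_*\Omega^d_X$ at a point is the direct sum of the stalks of $\Omega_X^d$ over that point. Therefore

$$
T_{\pi,w}(g\alpha)\in(y')\quad\text{for all }w\in Z_f\text{ near }z\text{ and all }\alpha\in\Omega^d_{Z,w}. \tag{10}
$$

The map $t|_{Z_f}$ is finite. So outside a nowhere dense analytic subset of $Z_f$, the set $Z_f$ is smooth and $t$ gives coordinates on it. By (P2), it suffices to prove $g\mu^f=0$ near each such point $w$.

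Extend $t$ to ambient coordinates $\zeta=(x,t)$ near $w$ in which $Z_f=\{x=0\}$. By (P1), $\mu^f$ is killed by every $\bar x_j$ and $d\bar x_j$. By the Nullstellensatz and $I\subset I^\mu$, it is killed by all monomials in $x$ of sufficiently high degree.

Expand a test $(d,d-p)$-form supported near $w$ by Taylor's formula in $x,\bar x$. Up to terms that kill $\mu^f$, it equals, near $Z_f$, a finite sum of forms

$$
x^a\,d\zeta_J\wedge\pi^*\big(\chi(y')\psi(y'')\,d\bar y''\big),\qquad |J|=d.
$$

Here $\psi$ is a test function and $\chi$ is a cutoff equal to $1$ near $0$. By (10), and by (9) applied at $w$, the current $g\mu^f$ vanishes on each of these forms. ∎

**Corollary 6.** *The ideal sheaf $\mathcal I^\mu=\operatorname{ann}\mu^f$ is coherent.*

*Proof.* Apply Proposition 5 at each point of $Z_f\cap X$. It identifies $\pi_*\mathcal I^\mu$ with the kernel of

$$
\pi_*\mathcal O_X\to\mathcal Hom\big(\pi_*\Omega_X^d,\mathcal O_U/(y')\big),\qquad g\mapsto T_\pi(g\,\cdot).
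$$

This kernel is coherent. Its local generators also generate $\mathcal I^\mu$ over $\mathcal O_X$. ∎

## 4. The multiplicity inequality

For a finite germ $\pi:(Z,w)\to\mathbb C^d$, consider the $\mathbb C$-bilinear residue pairing

$$
B_{\pi,w}:\mathcal O_{Z,w}\times\Omega^d_{Z,w}\to\mathbb C,\qquad B_{\pi,w}(g,\alpha)=T_{\pi,w}(g\alpha)(\pi(w)).
$$

Its rank is the supremum of the ranks of the finite matrices $[B_{\pi,w}(g_i,\alpha_j)]$.

**Proposition 7.** $\ \operatorname{rank}B_{\pi,w}\le\deg_w\pi-\operatorname{mult}_wZ+1.$

*Proof.* Assume $Z\subset\mathbb C^n_\zeta$, $w=0$ and $\pi(0)=0$. Extend $\pi$ holomorphically to a neighbourhood of $0$ in $\mathbb C^n$, and put $m=\deg_0\pi$.

*Step 1: the rank of any finite germ is at most its degree.* For generic $y$, the matrix $[T_{\pi,0}(g_i\alpha_j)(y)]$ is a sum of $m$ matrices of rank at most one, one for each point of the fibre. So its rank is at most $m$. By continuity the same holds at $y=0$.

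*Step 2: transversal germs have rank at most one.* Let $C$ be the tangent cone of $Z$ at $0$. Call $\pi$ *transversal* if its differential $\pi'(0)$ satisfies $\ker\pi'(0)\cap C=\{0\}$. In that case $|\zeta|\le c|\pi(\zeta)|$ on $Z$ near $0$, for some constant $c$.

Let $g(0)=0$. The submean value inequality, (7) and (4) give

$$
|T_{\pi,0}(g\alpha)(0)|^2\lesssim\varepsilon^{-2d}\int_{Z\cap B(0,c\varepsilon)}|g|^2\,|\alpha\wedge\bar\alpha|=O(\varepsilon^2).
$$

Thus $B_{\pi,0}(g,\alpha)=0$. For general $g$ it follows that $B_{\pi,0}(g,\alpha)=g(0)B_{\pi,0}(1,\alpha)$, which has rank at most one.

*Step 3: deformation to a transversal germ.* Choose a linear map $L:\mathbb C^n\to\mathbb C^d$ with $\ker L\cap C=\{0\}$. The set of $\tau\in\mathbb C$ for which $\ker(L+\tau\pi'(0))$ meets $C\setminus\{0\}$ is algebraic, because $\mathbb P(C)$ is projective. It does not contain $0$, so it is finite. Hence

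$$
\pi_s=\pi+sL
$$

is transversal at $0$ for all sufficiently small $s\ne0$.

Fix finitely many germs $g_i$ and $\alpha_j$. The germ $\Pi(\zeta,s)=(\pi_s(\zeta),s)$ on $Z\times\mathbb C$ is finite. Choose a finite proper representative $\Pi:X\to U\times D$, where $D$ is a disc, such that $\Pi^{-1}(0,0)=\{(0,0)\}$ and all $g_i,\alpha_j$ are defined on $X$. Each slice $X_s$ is open in $Z$, and $\pi_s:X_s\to U$ is finite and proper.

Fix $s$. For generic $y$, the map $\pi_s$ is unramified over $y$, and then $\Pi$ is unramified over $(y,s)$. So $\pi_s$ and $\Pi$ have the same number of sheets. Taking $s=0$ shows that this number is $m$. For the same $y$,

$$
T_{\pi_s}(g_i\alpha_j)(y)=T_\Pi(g_i\alpha_j\wedge ds)(y,s),
$$

and by continuity this holds for all $y\in U$. Consequently the matrix

$$
G(s)=\big[T_{\pi_s}(g_i\alpha_j)(0)\big]
$$

is holomorphic in $s$, and $G(0)=[B_{\pi,0}(g_i,\alpha_j)]$.

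Let $s\neq0$ be small. By (8), $G(s)$ is the sum of the matrices $[B_{\pi_s,v}(g_i,\alpha_j)]$ over $v\in\pi_s^{-1}(0)$. Apply Step 2 at $v=0$ and Step 1 at the other points. This gives

$$
\operatorname{rank}G(s)\le1+\sum_{v\in\pi_s^{-1}(0)\setminus\{0\}}\deg_v\pi_s=1+m-\deg_0\pi_s\le1+m-\operatorname{mult}_0Z.
$$

Letting $s\to0$ gives the same bound for $G(0)$. ∎

### Proof of Theorem 1(a)

Let $\mathfrak p$ be a minimal prime of $I$. Put $V=V(\mathfrak p)$ and $\rho=\ell(A_{\mathfrak p}/I^\mu_{\mathfrak p})$.

Choose a generic $w\in V$, so that in particular $Z_f=V$ near $w$. Choose $t$ restricting to coordinates on $V$ centred at $w$. Put $\pi=(f,t)$, and let $Q=\mathbb C\{y''\}$ act on $\mathcal O_{Z,w}$ through $t$.

By Corollary 6 and (5), the module $\mathcal O_{Z,w}/\mathcal I_w^\mu$ has length $\rho$ at $\mathfrak p_w$. It is killed by a power of $\mathfrak p_w$, and $\mathcal O_{Z,w}/\mathfrak p_w=Q$. Filtering by powers of $\mathfrak p_w$ shows that its rank over $Q$ is $\rho$.

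By Proposition 5, $\mathcal I^\mu_w$ is the left kernel of the $Q$-bilinear pairing

$$
(g,\alpha)\mapsto T_{\pi,w}(g\alpha)(0,y'')\in Q.
$$

Hence there are $g_1,\dots,g_\rho$ and $\alpha_1,\dots,\alpha_\rho$ such that

$$
\det\big[T_{\pi,w}(g_i\alpha_j)(0,y'')\big]\not\equiv0.
$$

Choose a small $y''$ at which this determinant is nonzero. The fibre $\pi^{-1}(0,y'')$ is a single point $w'\in V$, which is still generic. Proposition 7 and (6) give

$$
\rho\le\operatorname{rank}B_{\pi,w'}\le e(I_{\mathfrak p})-e(A_{\mathfrak p})+1.
$$

(When $p=d$, there are no variables $t$, and $w=w'=z$.) This proves (1), and hence (2). Note also that $\rho\ge1$, because $T_{\pi,w}(d\pi)$ is the nonzero constant $\deg_w\pi$.

For sharpness, let $\mathfrak p$ be any prime of height $p\ge1$. Choose $f_1,\dots,f_p$ successively as general $\mathbb C$-linear combinations of generators of $\mathfrak p$. We can arrange that each $f_i$ lowers the dimension of the preceding quotient of $A$, and that its degree-one initial form does the same in the associated graded ring of $A_{\mathfrak p}$. Indeed, each step excludes only finitely many proper linear subspaces.

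Then $f$ is a complete intersection and $I_{\mathfrak p}$ is a reduction of $\mathfrak pA_{\mathfrak p}$. The right side of (1) equals $1$. Since $\rho\ge1$, equality holds. ∎

**Example.** Let $Z=\{x_1=x_2=0\}\cup\{x_3=x_4=0\}\subset\mathbb C^4$ and $f=(x_1-x_3,\,x_2-x_4)$. At the origin, $\ell(A/I)=3$ and $e(I)=e(A)=2$. Thus $I^\mu=\mathfrak m$, and each bracket in (2) contributes $1$.

## 5. The Jacobian bound

The following division formula uses the classical Bezoutian argument for traces and differents; compare [SS] and [LS]. It does not require $A$ to be flat over the parameter ring.

**Lemma 8.** *Let $\pi:(Z,z)\to(\mathbb C^d,0)$ be finite and let $\Delta\in\operatorname{Jac}$. There are finitely many $b_i\in A$ and $\alpha_i\in\Omega^d_{Z,z}$ such that*

$$
\Delta g=\sum_i b_i\cdot\big(T_{\pi,z}(g\alpha_i)\circ\pi\big)\qquad\text{for all }g\in A. \tag{11}
$$

*Proof.* Assume $(Z,z)\subset(\mathbb C^n,0)$ and extend $\pi$ to the ambient space. By linearity we may assume that

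$$
d\zeta_J\wedge dh_1\wedge\dots\wedge dh_{n-d}=\Delta\,d\zeta_1\wedge\dots\wedge d\zeta_n,
$$

where $|J|=d$ and all $h_j$ vanish on $Z$. Put $F=(\pi,h)$, and write

$$
F(\zeta)-F(\eta)=H(\zeta,\eta)(\zeta-\eta),\qquad\Theta=\det H,
$$

with $H$ a holomorphic $n\times n$ matrix. Then $\Theta(\eta,\eta)$ is the Jacobian determinant of $F$ at $\eta$. If $\zeta\ne\eta$ lie in $Z$ and $\pi(\zeta)=\pi(\eta)$, then $H(\zeta,\eta)$ has a nonzero kernel, so $\Theta(\zeta,\eta)=0$.

Let $\eta\in Z_{\rm reg}$ be a point where $\pi$ is unramified, and write $d\zeta_J=c\,d\pi$ on $T_\eta Z$. The covectors $dh_j$ vanish on $T_\eta Z$, so

$$
(d\zeta_J-c\,d\pi)\wedge dh_1\wedge\dots\wedge dh_{n-d}=0\quad\text{at }\eta.
$$

Thus $\Delta(\eta)=c\,\Theta(\eta,\eta)$. For generic $\eta\in Z$ we obtain

$$
\Delta(\eta)g(\eta)=\sum_{\substack{\zeta\in Z\\ \pi(\zeta)=\pi(\eta)}}g(\zeta)\,\Theta(\zeta,\eta)\,\frac{d\zeta_J}{d\pi}(\zeta). \tag{12}
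$$

Choose $b_i\in A$ spanning $A/(\pi)$ over $\mathbb C$. By the Weierstrass finiteness theorem, the functions $b_i(\eta)$ generate the local ring of $Z\times_{\mathbb C^d}Z$ as a module over the local ring of the first factor. So on this fibre product,

$$
\Theta(\zeta,\eta)=\sum_i a_i(\zeta)b_i(\eta)
$$

for some $a_i\in A$. With $\alpha_i=a_i\,d\zeta_J$, equation (12) is (11) at generic points. Since $Z$ is reduced, (11) holds in $A$. ∎

### Proof of Theorem 1(b)

Take $\pi=(f,t)$ and $g\in I^\mu$. By Proposition 5, each trace in (11) lies in $(y')$, so its composition with $\pi$ lies in $I$. Hence $\operatorname{Jac}\cdot I^\mu\subset I$.

Now suppose that the ideal of $Z$ is generated by $h_1,\dots,h_{n-d}$. By [L1, §2], the direct image of $\mu^f$ in $\mathbb C^n$ is a nonzero constant multiple of

$$
\mu^{(h,f)}\wedge dh_1\wedge\dots\wedge dh_{n-d}.
$$

Smooth duality therefore gives $I^\mu=I:\operatorname{Jac}$.

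Let $\mathfrak a$ be an ideal with $\mathfrak aI^\mu\subset I$ for every $f$. When $p=d$, the ring $A/I$ is Artinian Gorenstein, so

$$
\mathfrak a\subset I:(I:\operatorname{Jac})=I+\operatorname{Jac}.
$$

We may choose $I$ inside any power of $\mathfrak m$. Krull's intersection theorem then gives $\mathfrak a\subset\operatorname{Jac}$. ∎

## 6. The two conjectures

### Proof of Theorem 2

Every associated prime of $I^\mu/I$ is associated to $A/I$. By Theorem 1(b), it also contains $\operatorname{Jac}$, so it is singular.

Conversely, let $\mathfrak p\in\operatorname{Ass}(A/I)$ be singular.

- Suppose that $\mathfrak p$ is minimal over $I$. By (6), $e(A_{\mathfrak p})\ge2$. So (2) shows that the finite-length module $(I^\mu/I)_{\mathfrak p}$ is nonzero.
- Suppose that $\mathfrak p$ is embedded, and write $\mathfrak p=I:g$. Then $\mathfrak p$ annihilates $g\mu^f$. This current is thus supported on $V(\mathfrak p)$, which has codimension greater than $p$. By (P2), $g\in I^\mu$.

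In both cases $\mathfrak p\in\operatorname{Ass}(I^\mu/I)$. This proves (3), and with it 1 ⇔ 2.

**2 ⇒ 3.** We first show that $f$ is a regular sequence. This is an instance of a criterion of Eisenbud, Herrmann and Vogel [EHV], and we include the argument. Consider the surjection

$$
(A/I)[X_1,\dots,X_p]\to\operatorname{gr}_I A,\qquad X_i\mapsto f_i \bmod I^2.
$$

For $\mathfrak q\in\operatorname{Ass}(A/I)$, the ring $A_{\mathfrak q}$ is regular. So $f$ is a regular sequence in $A_{\mathfrak q}$, and the kernel vanishes at $\mathfrak q$. But the kernel is a submodule of a free $A/I$-module, so all its associated primes lie in $\operatorname{Ass}(A/I)$. It is therefore zero. Thus $f$ is quasi-regular, and hence regular [M, Theorem 16.3].

It follows that

$$
\operatorname{depth}A_{\mathfrak q}=p+\operatorname{depth}(A/I)_{\mathfrak q}\qquad\text{for all }\mathfrak q\supset I. \tag{13}
$$

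If $\operatorname{depth}A_{\mathfrak q}=p$, then $\mathfrak q$ is associated to $A/I$. So $A_{\mathfrak q}$ is regular and $\operatorname{ht}\mathfrak q=p$. Together with (13), this gives 3.

**3 ⇒ 2.** We have $\operatorname{grade}I=\min_{\mathfrak q\supset I}\operatorname{depth}A_{\mathfrak q}=p$. So $f$ is a regular sequence and (13) holds. Every associated prime $\mathfrak q$ of $A/I$ then has $\operatorname{depth}A_{\mathfrak q}=p$. By 3, it has height $p$ and is not singular.

**3 ⇔ 4.** By the Auslander–Buchsbaum formula, the projective dimension of $A_{\mathfrak q}$ over the corresponding localization of $\mathcal O_{\mathbb C^n,z}$ is $n-d+\operatorname{ht}\mathfrak q-\operatorname{depth}A_{\mathfrak q}$. So for $k\ge1$,

$$
V(\mathfrak q)\subset Z^k\iff\operatorname{ht}\mathfrak q-\operatorname{depth}A_{\mathfrak q}\ge k. \tag{14}
$$

Hence the conditions in (L) with $k\ge1$ say exactly that $\operatorname{depth}A_{\mathfrak q}\ge p+1$ whenever $\mathfrak q\supset I$ and $A_{\mathfrak q}$ is not Cohen–Macaulay. The condition with $k=0$ says that no prime of height $p$ containing $I$ is singular. Together these statements are equivalent to 3. ∎

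### Proof of Corollary 3

By prime avoidance, every prime of height at least $p$ contains a complete intersection of length $p$. By Theorem 2, $p$-duality therefore holds exactly when $A_{\mathfrak q}$ is regular for all $\mathfrak q$ of height $p$, and has depth at least $p+1$ for all $\mathfrak q$ of greater height.

Every prime of height less than $p$ is contained in one of height $p$, and regularity localizes. So this condition is $(R_p)$ together with $(S_{p+1})$.

Finally, the case $k=0$ of (L′) is $(R_p)$. By (14), the cases $k\ge1$ together are $(S_{p+1})$. ∎

## 7. Finite free resolutions

### The currents

We use the algebra of almost semi-meromorphic currents on $Z$, introduced in [AS] and studied in [AW3, §4]. These currents are pseudomeromorphic. Each is smooth outside a nowhere dense analytic set and is determined by its values there.

For such a current $a$, there is a decomposition

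$$
\bar\partial a=\bar\partial_0a+r(a).
$$

Here $\bar\partial_0a$ is the almost semi-meromorphic current that equals $\bar\partial a$ generically, and the *residue* $r(a)$ is pseudomeromorphic. If $a$ is smooth outside the nowhere dense zero set of a holomorphic tuple $x$, then

$$
r(a)=\lim_{\varepsilon\to0}\bar\partial\chi(|x|^2/\varepsilon^2)\wedge a, \tag{15}
$$

where $\chi$ is smooth, vanishes near $0$, and equals $1$ near $\infty$. For a smooth matrix-valued function $b$, we have

$$
r(ba)=b\,r(a),\qquad r(\bar\partial_0a)=-\bar\partial r(a). \tag{16}
$$

The first identity follows from (15), and the second from $\bar\partial^2=0$.

Represent the resolution in Theorem 4 by a complex of Hermitian vector bundles near $z$ whose sheaf complex is exact in positive degrees. Let $S_k$ be the set where $\varphi_k$ drops rank. By [E, Theorem 20.9 and Corollary 20.12],

$$
\operatorname{codim}S_k\ge k,\qquad S_{k+1}\subset S_k.
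$$

Outside $S_1$, the complex is pointwise exact and $\varphi_1$ is surjective. Terms with index greater than $N$ are understood to be zero.

Let $\sigma_k$ be the pointwise minimal (Moore–Penrose) inverse of $\varphi_k$. It is smooth outside $S_k$. It is almost semi-meromorphic: on a modification that principalizes the ideal of minors of the generic rank of $\varphi_k$, it is locally a smooth matrix divided by a holomorphic function [AW1, §2]. Set

$$
u_1=\sigma_1,\qquad u_{k+1}=\sigma_{k+1}\bar\partial_0u_k,\qquad R_k=r(u_k).
$$

We let bundle maps act on coefficients without signs. The $R_k$ are then, up to sign, the components of the Andersson–Wulcan current $R$. Pointwise exactness gives

$$
\varphi_1u_1=\mathrm{Id},\qquad\varphi_{k+1}u_{k+1}=\bar\partial_0u_k,\qquad\sigma_{k+1}u_k=0.
$$

By (16),

$$
R_{k+1}=-\sigma_{k+1}\bar\partial R_k\quad\text{outside }S_{k+1}. \tag{17}
$$

The next lemma adapts arguments from [AW1] and from Lärkäng's comparison formula [L3].

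**Lemma 9.** *Let $\phi$ be a holomorphic section of $E_0$, and let $p\ge1$. For $k\ge1$, let $v_k$ be almost semi-meromorphic $E_k$-valued $(0,k-1)$-currents with*

$$
\varphi_1v_1=\phi,\qquad\varphi_{k+1}v_{k+1}=\bar\partial_0v_k.
$$

*If $r(v_k)=0$ for $k<p$, then $R_k\phi=0$ for $k<p$, and*

$$
R_p\phi=(1-\varphi_{p+1}\sigma_{p+1})\,r(v_p)\quad\text{outside }S_{p+1}.
$$

*Proof.* Put $\gamma_1=0$ and $\gamma_{k+1}=\sigma_{k+1}(v_k-\bar\partial_0\gamma_k)$. We claim that

$$
v_k-u_k\phi=\varphi_{k+1}\gamma_{k+1}+\bar\partial_0\gamma_k. \tag{18}
$$

It suffices to check this generically. The map $\varphi_k$ kills $v_k-u_k\phi-\bar\partial_0\gamma_k$. This is clear for $k=1$, and for $k>1$ it follows by applying $\bar\partial_0$ to the preceding instance of (18). By exactness, this form is fixed by $\varphi_{k+1}\sigma_{k+1}$. Since $\sigma_{k+1}u_k=0$, we obtain (18).

Outside $S_{k+1}$, (16) gives

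$$
r(\gamma_{k+1})=\sigma_{k+1}\big(r(v_k)+\bar\partial r(\gamma_k)\big).
$$

The left side has bidegree $(0,k)$, and $\operatorname{codim}S_{k+1}>k$. By induction and (P2), $r(\gamma_k)=0$ for $k\le p$. It follows that $r(\gamma_{p+1})=\sigma_{p+1}r(v_p)$ outside $S_{p+1}$. Taking residues in (18) proves the lemma. ∎

### Proof of Theorem 4

If $\phi=\varphi_1\psi$ with $\psi$ holomorphic, apply Lemma 9 with $v_1=\psi$, $v_k=0$ for $k>1$, and $p=N+1$. It gives $R\phi=0$. So $\operatorname{im}\varphi_1\subset\ker R$, at $z$ and at all nearby points.

If $R\phi=0$, then $\phi$ lies locally in $\operatorname{im}\varphi_1$ on $Z_{\rm reg}$, by the duality theorem on manifolds [AW1, Theorem 1.1]. Hence $\ker R/\operatorname{im}\varphi_1$ is a submodule of $M$ supported on $Z_{\rm sing}$. Its associated primes are therefore singular associated primes of $M$.

For the reverse inclusion, let $\mathfrak p\in\operatorname{Ass}M$ be singular, of height $p\ge1$, and put $V=V(\mathfrak p)$. Choose $\phi\in E_0$ whose class in $M$ has annihilator $\mathfrak p$. Near $z$, the ideal sheaf of $V$ multiplies $\phi$ into $\operatorname{im}\varphi_1$. In particular $R\phi=0$ outside $V$. We show that $R\phi$ also vanishes near a generic $w\in V$.

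*Step 1: coordinates.* We may assume that $w\notin S_{p+1}$, that $V$ is smooth at $w$, and that the embedding dimension of $Z$ has a constant value $n$ along $V$ near $w$. Since $V\subset Z_{\rm sing}$, we have $n>d$.

Embed $(Z,w)$ in $\mathbb C^n$ with coordinates $(x,t)$ such that $V=\{x=0\}$. The number of coordinates $x_j$ is

$$
\nu=n-d+p>p.
$$

At every nearby $w'\in V$ the embedding is minimal. So $x_1,\dots,x_\nu$ are linearly independent in $\mathfrak m_{Z,w'}/\mathfrak m_{Z,w'}^2$.

*Step 2: comparison with a Koszul complex.* Let $(K,\delta)$ be the Koszul complex of $x$ on $Z$, with standard basis elements $e_J$. Since $x_j\phi\in\operatorname{im}\varphi_1$ and $E$ is a resolution, there is a holomorphic chain map $\kappa:K\to E$ near $w$ with $\kappa_0(1)=\phi$.

The complex $K$ is pointwise exact outside $V$. Define $u_k^K$ as above, using the standard metrics. These currents are smooth outside $V$, and their coefficients are homogeneous of degree $1-2k$ under positive real dilations of $x$.

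The currents $v_k=\kappa_ku_k^K$ satisfy the equations of Lemma 9. By (P2), $r(v_k)=0$ for $k<p$. Thus, near $w$,

$$
R_k\phi=0\ \ (k<p),\qquad R_p\phi=(1-\varphi_{p+1}\sigma_{p+1})\,\kappa_p\,r(u_p^K). \tag{19}
$$

*Step 3: each $x_j$ annihilates $r(u_p^K)$.* The form

$$
x_j\,\bar\partial\chi(|x|^2/\varepsilon^2)\wedge u_p^K
$$

has coefficients of size $O(\varepsilon^{1-2p})$ and is supported in a tube $|x|\le c\varepsilon$. A compact part of this tube is covered by $O(\varepsilon^{-2(d-p)})$ balls of radius $O(\varepsilon)$. By (4), its intersection with $Z$ has volume $O(\varepsilon^{2p})$. So the action of the form on a test form is $O(\varepsilon)$. By (15), $x_jr(u_p^K)=0$.

*Step 4: the map $\kappa_p$ vanishes on $V$ modulo $\operatorname{im}\varphi_{p+1}$.* Near $w$, the image of $\varphi_{p+1}$ is a subbundle of $E_p$. Let $\theta$ be the quotient map. Then $\theta\kappa_p\delta_{p+1}=0$, that is,

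$$
\sum_{j\in J}\pm\,x_j\,\theta\kappa_p(e_{J\setminus\{j\}})=0\qquad\text{whenever }|J|=p+1.
$$

Reduce this modulo $\mathfrak m_{Z,w'}^2$ at a point $w'\in V$ near $w$. By Step 1, each $\theta\kappa_p(e_{J\setminus\{j\}})$ vanishes at $w'$. Because $\nu>p$, every $p$-element subset of $\{1,\dots,\nu\}$ has the form $J\setminus\{j\}$. Hence $\theta\kappa_p$ vanishes on $V$, and we can write

$$
\kappa_p=\varphi_{p+1}b_0+\sum_{j=1}^\nu x_jb_j
$$

with holomorphic matrices $b_0,\dots,b_\nu$.

*Step 5: conclusion.* Insert this expression in (19). The first term is killed by $1-\varphi_{p+1}\sigma_{p+1}$, and the others contribute zero by Step 3. So $R_p\phi=0$ near $w$. By (17), all higher components vanish near $w$ as well.

Thus $R\phi$ is supported on a nowhere dense analytic subset $\Sigma$ of $V$. Choose $h\in A\setminus\mathfrak p$ vanishing on $\Sigma$. Since $R\phi$ has finite order near $z$, we have $h^mR\phi=0$ for large $m$. So $h^m\phi\in\ker R$. Its class in $M$ still has annihilator $\mathfrak p$, because $h\notin\mathfrak p$. Hence $\mathfrak p\in\operatorname{Ass}(\ker R/\operatorname{im}\varphi_1)$. ∎

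## References

- [AS] M. Andersson, H. Samuelsson, *A Dolbeault–Grothendieck lemma on complex spaces via Koppelman formulas*, Invent. Math. 190 (2012), 261–297.
- [AW1] M. Andersson, E. Wulcan, *Residue currents with prescribed annihilator ideals*, Ann. Sci. École Norm. Sup. 40 (2007), 985–1007.
- [AW2] M. Andersson, E. Wulcan, *Decomposition of residue currents*, J. Reine Angew. Math. 638 (2010), 103–118.
- [AW3] M. Andersson, E. Wulcan, *Direct images of semi-meromorphic currents*, Ann. Inst. Fourier 68 (2018); arXiv:1411.4832.
- [B] D. Barlet, *Le faisceau $\omega_X^\bullet$ sur un espace analytique $X$ de dimension pure*, in Lecture Notes in Math. 670, Springer, 1978.
- [CH] N. Coleff, M. Herrera, *Les courants résiduels associés à une forme méromorphe*, Lecture Notes in Math. 633, Springer, 1978.
- [DS] A. Dickenstein, C. Sessa, *Canonical representatives in moderate cohomology*, Invent. Math. 80 (1985), 417–434.
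- [E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
- [EHV] D. Eisenbud, M. Herrmann, W. Vogel, *Remarks on regular sequences*, Nagoya Math. J. 67 (1977), 177–180.
- [KW] E. Kunz, R. Waldi, *Regular Differential Forms*, Contemp. Math. 79, Amer. Math. Soc., 1988.
- [L1] R. Lärkäng, *On the duality theorem on an analytic variety*, Math. Ann. 355 (2013); arXiv:1007.0139.
- [L2] R. Lärkäng, *Residue currents with prescribed annihilator ideals on singular varieties*, Math. Z. 279 (2015); arXiv:1211.3617.
- [L3] R. Lärkäng, *A comparison formula for residue currents*, Math. Scand. 125 (2019); arXiv:1207.1279.
- [LS] J. Lipman, A. Sathaye, *Jacobian ideals and a theorem of Briançon–Skoda*, Michigan Math. J. 28 (1981), 199–222.
- [MQS] L. Ma, P. H. Quy, I. Smirnov, *Colength, multiplicity, and ideal closure operations*, arXiv:1907.00951.
- [M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
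- [P] M. Passare, *Residues, currents, and their relation to ideals of holomorphic functions*, Math. Scand. 62 (1988), 75–152.
- [SS] G. Scheja, U. Storch, *Über Spurfunktionen bei vollständigen Durchschnitten*, J. Reine Angew. Math. 278/279 (1975), 174–190.
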